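\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dis}{\operatorname{dis}}

\begin{document}

\title[Balanced samples and distance matrices]{A short proof of the Lipschitz correspondence for random distance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The distances among $N$ independent random points of a metric measure space form a random $N\times N$ matrix. Gadgil and Krishnapur proved that passing from the space to the distribution of this matrix is asymptotically bi-Lipschitz. We give a short proof, with the same constants, which uses only the weak law of large numbers for coin tosses and one explicit coupling. The proof also shows that the distance between the distributions on matrices converges, and that its limit is Gromov's box distance.
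\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space, by which we mean a compact metric space with a Borel probability measure. If $x_1,\dots,x_N$ are independent points with distribution $\mu$, then $(d(x_i,x_j))$ is a random matrix. By the reconstruction theorem of Gromov~\cite{Gr} and Vershik~\cite{Ve}, the distributions of these matrices determine the support of $\mu$ up to measure preserving isometry. Gadgil and Krishnapur~\cite[Theorem~6.1]{GK} made this quantitative: as $N\to\infty$, the distance between the distributions coming from two spaces lies between the Gromov-Hausdorff-Prokhorov distance of the spaces and twice that distance.

Our goal is to give a simpler proof of their theorem. The proof in~\cite{GK} treats each sample as a metric measure space. It compares these finite spaces with their matrices by a matching argument (augmenting paths, or Birkhoff's theorem). It then shows that they converge to the original spaces, and combines the estimates by the triangle inequality for metric measure spaces.

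We need none of these three steps. For the upper bound, we sample pairs of points from a coupling, so that the two samples are matched from the start. For the lower bound, we cut the spaces into small cells and pick one pair of samples whose matrices are close and which overfill no cell. A formula, Equation~\eqref{coupling}, turns this pair into a coupling of the original measures. No weak convergence, disintegration or duality theorem is involved, and the only result we quote is the weak law of large numbers. In Section~\ref{limit} we observe that the same argument computes the limit exactly, and that both constants in the theorem are optimal.

Several of the ingredients are borrowed. Selecting a pair of typical samples is the idea of Vershik's proof of the reconstruction theorem~\cite{Ve}, where the samples are infinite and the matrices are equal. Counting sample points in cells occurs in~\cite[Section~5]{GK}, and sampling from a coupling is used in~\cite[Section~7]{GK} to obtain a H\"older bound. The metric we put on a disjoint union is the standard one; see~\cite{GK,Lo,Ja}. Spreading mass over products of cells is known in optimal transport as block approximation~\cite{CDPS}, and completing a partial coupling by a product measure is familiar from the maximal coupling. Our contribution is the way these are combined: a one-sided bound on the number of points in each cell makes all intermediate spaces unnecessary.

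We remark that there are related results for other distances between matrices. For the supremum norm, Ozawa~\cite{Oz} bounds the Prokhorov distance between distance matrix distributions below and above by two different box distances. For averaged $\ell^p$ norms, Xu and Wu~\cite{XW} show that the Wasserstein distance between the distributions converges to the Gromov-Wasserstein distance. They also sample from a coupling for the upper bound, while their lower bound goes through empirical spaces and a triangle inequality, as in~\cite{GK}.

\section{Distances between spaces and between matrices}

In this section we recall the definitions of~\cite{GK}. As there, one may allow pseudo-metrics throughout; this changes nothing in the proofs.

\subsection{Distance between measures}
A \emph{coupling} of probability measures $\alpha$ and $\beta$ is a probability measure on the product space with marginals $\alpha$ and $\beta$. For measures on a space with a distance function $d$, the L\'evy-Prokhorov distance is
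$$d_P(\alpha,\beta;d)=\inf\{r>0:\ \gamma(d\leq r)\geq 1-r\text{ for some coupling $\gamma$ of $\alpha$ and $\beta$}\}.$$
In particular, if $d_P(\alpha,\beta;d)<r$, then some coupling satisfies $\gamma(d<r)>1-r$.

\subsection{Distance between spaces}
From now on $(X,\mu)$ and $(Y,\nu)$ are metric measure spaces, and we write $d$ for both metrics. Their Gromov-Hausdorff-Prokhorov distance, elsewhere often called the Gromov-Prokhorov distance, is
$$d_{GHP}(X,Y)=\inf d_P(f_*\mu,g_*\nu;d_Z),$$
where $f:X\to Z$ and $g:Y\to Z$ range over isometric embeddings into compact metric spaces $(Z,d_Z)$.

\subsection{Distance between matrices}
We give the space $M(N)$ of real symmetric $N\times N$ matrices its Euclidean topology and Borel sets. For $A,B\in M(N)$, let $d_M(A,B)$ be the infimum of those $r>0$ for which some $G\subset\{1,\dots,N\}$ satisfies
\begin{equation}\label{close}
|G|>(1-r)N\qquad\text{and}\qquad |a_{ij}-b_{ij}|<r\quad\text{for all }i,j\in G.
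\end{equation}
Let $d_\pi(A,B)$ be the minimum of $d_M(A,B')$ over the matrices $B'$ obtained by applying one permutation to both the rows and the columns of $B$.

Condition~\eqref{close} consists of finitely many strict inequalities. Hence $d_M(A,B)<r$ if and only if \eqref{close} holds for some $G$, and the sets $\{d_M<r\}$ and $\{d_\pi<r\}$ are open in $M(N)\times M(N)$.

For $x=(x_1,\dots,x_N)\in X^N$, let $D(x)=(d(x_i,x_j))$ be its distance matrix, and let $\theta_N^X$ be the distribution of $D(x)$ under the product measure $\mu^N$. We use the same notation for $Y$.

\section{Balanced samples}

Fix $0<\delta<1$. By compactness, we can partition each of $X$ and $Y$ into finitely many Borel sets of diameter at most $\delta$, which we call \emph{cells}.

\begin{definition}
A sample $x\in X^N$ is \emph{balanced} if, for every cell $U$ of $X$,
\begin{equation}\label{bal}
\frac{1-\delta}{N}\,|\{i: x_i\in U\}|\leq\mu(U).
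\end{equation}
Balanced samples $y\in Y^N$ are defined likewise, using $\nu$.
\end{definition}

We first find two balanced samples with close matrices.

\begin{lemma}\label{exist}
If $\liminf d_P(\theta_N^X,\theta_N^Y;d_\pi)<r<1$, then for some $N$ there are balanced samples $x\in X^N$ and $y\in Y^N$ with $d_\pi(D(x),D(y))<r$.
\end{lemma}
\begin{proof}
Under $\mu^N$, inequality~\eqref{bal} holds almost surely if $\mu(U)=0$. If $\mu(U)>0$, it holds with probability tending to $1$, by the weak law of large numbers. As there are finitely many cells, the closure $F_N^X$ of $\{D(x):x\in X^N\text{ balanced}\}$ satisfies $\theta_N^X(F_N^X)\to1$. The same holds for $Y$, so we can choose $N$ with
$$d_P(\theta_N^X,\theta_N^Y;d_\pi)<r\qquad\text{and}\qquad\theta_N^X(F_N^X)+\theta_N^Y(F_N^Y)>1+r.$$
By the first inequality, some coupling of $\theta_N^X$ and $\theta_N^Y$ gives $\{d_\pi<r\}$ mass greater than $1-r$. By the second, it gives $F_N^X\times F_N^Y$ mass greater than $r$. So these two sets intersect. Being open, $\{d_\pi<r\}$ then contains a pair $(D(x),D(y))$ with $x$ and $y$ balanced.
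\end{proof}

Next we show that one such pair controls the distance between the spaces.

\begin{lemma}\label{key}
If $x\in X^N$ and $y\in Y^N$ are balanced and $d_\pi(D(x),D(y))<r<1$, then $d_{GHP}(X,Y)\leq r+2\delta$.
\end{lemma}
\begin{proof}
Reordering $y$ keeps it balanced. So we may assume that there is a set $G$ with $|G|>(1-r)N>0$ and $|d(x_i,x_j)-d(y_i,y_j)|<r$ for all $i,j\in G$.

Let $U_i$ and $V_i$ be the cells containing $x_i$ and $y_i$. They have positive measure by~\eqref{bal}. Consider the measure on $X\times Y$ given by
$$\sigma=\frac{1-\delta}{N}\sum_{i\in G}\frac{\mu|_{U_i}}{\mu(U_i)}\otimes\frac{\nu|_{V_i}}{\nu(V_i)}.$$
It is carried by $R=\bigcup_{i\in G}U_i\times V_i$, and its mass $m=(1-\delta)|G|/N$ satisfies $1-r-\delta<m<1$. Its first marginal is
$$\alpha=\sum_{U:\,\mu(U)>0}\frac{(1-\delta)\,|\{i\in G:x_i\in U\}|}{N\mu(U)}\;\mu|_U,$$
so $\alpha\leq\mu$ by~\eqref{bal}. Likewise its second marginal $\beta$ satisfies $\beta\leq\nu$. Thus $\mu-\alpha$ and $\nu-\beta$ are positive measures of mass $1-m$, and
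\begin{equation}\label{coupling}
\gamma=\sigma+\frac{(\mu-\alpha)\otimes(\nu-\beta)}{1-m}
\end{equation}
is a coupling of $\mu$ and $\nu$ with $\gamma(R)>1-r-\delta$.

It remains to embed $X$ and $Y$ in a compact space in which $d\leq r+2\delta$ on $R$. We extend their metrics to $Z=X\sqcup Y$ by setting
$$d(u,v)=d(v,u)=r+\min_{i\in G}\bigl(d(u,x_i)+d(y_i,v)\bigr),\qquad u\in X,\ v\in Y.$$
This is at most $r+2\delta$ on $R$. It is $1$-Lipschitz in each of $u$ and $v$, which gives the triangle inequality whenever the side to be bounded joins $X$ to $Y$. For $u,u'\in X$ and $v\in Y$, let $i$ and $j$ attain the minima defining $d(u,v)$ and $d(u',v)$. Then
\begin{align*}
d(u,u')&\leq d(u,x_i)+d(x_i,x_j)+d(x_j,u')\\
&\leq d(u,x_i)+\bigl(d(y_i,v)+d(v,y_j)+r\bigr)+d(x_j,u')\leq d(u,v)+d(v,u').
\end{align*}
The case of two points of $Y$ and one of $X$ is symmetric. So $Z$ is a metric space, and it is compact because $X$ and $Y$ are.
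\end{proof}

\section{The Lipschitz correspondence}

We can now prove the theorem of Gadgil and Krishnapur.

\begin{theorem}\label{main}
Let $X$ and $Y$ be metric measure spaces.
\begin{enumerate}
\item We have $\limsup d_P(\theta_N^X,\theta_N^Y;d_\pi)\leq 2d_{GHP}(X,Y)$.
\item Whenever $\liminf d_P(\theta_N^X,\theta_N^Y;d_\pi)<\epsilon<1$, we have $d_{GHP}(X,Y)<\epsilon$.
\end{enumerate}
Both statements also hold with $d_M$ in place of $d_\pi$.
\end{theorem}
\begin{proof}
As $d_\pi\leq d_M$, it suffices to prove (1) for $d_M$ and (2) for $d_\pi$.

For (1), let $r>d_{GHP}(X,Y)$. We can regard $X$ and $Y$ as subspaces of one metric space, in such a way that some coupling $\gamma$ of $\mu$ and $\nu$ has $\gamma(d<r)>1-r$. Let $(x_i,y_i)$, $1\leq i\leq N$, be independent pairs with distribution $\gamma$. Then $D(x)$ and $D(y)$ have distributions $\theta_N^X$ and $\theta_N^Y$. Put $G=\{i:d(x_i,y_i)<r\}$. For $i,j\in G$,
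$$|d(x_i,x_j)-d(y_i,y_j)|\leq d(x_i,y_i)+d(x_j,y_j)<2r.$$
By the weak law of large numbers, $|G|>(1-r)N$ with probability tending to $1$, and on this event $d_M(D(x),D(y))<2r$. Hence $d_P(\theta_N^X,\theta_N^Y;d_M)\leq 2r$ for all large $N$, which proves (1).

For (2), choose $r>\liminf d_P(\theta_N^X,\theta_N^Y;d_\pi)$ and $\delta>0$ with $r+2\delta<\epsilon$. Lemmas~\ref{exist} and~\ref{key} give $d_{GHP}(X,Y)\leq r+2\delta<\epsilon$.
\end{proof}

\section{The limit of sample distances}\label{limit}

The proof of Theorem~\ref{main} is complete. In this section we record what else the argument gives. The \emph{distortion} of a set $R\subset X\times Y$ is
$$\dis R=\sup\{|d(u,u')-d(v,v')|:(u,v),(u',v')\in R\}.$$
Let $\square(X,Y)$ be the infimum of those $r>0$ for which there are a coupling $\gamma$ of $\mu$ and $\nu$ and a Borel set $R$ with $\gamma(R)\geq1-r$ and $\dis R\leq r$. This is Gromov's box distance $\underline{\square}_1$, in the form given in~\cite[Section~3]{Ja} and~\cite{Na}. L\"ohr~\cite{Lo} proved that $d_{GHP}\leq\square\leq2d_{GHP}$, so the following refines Theorem~\ref{main}.

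\begin{theorem}\label{box}
For metric measure spaces $X$ and $Y$,
$$\lim_{N\to\infty}d_P(\theta_N^X,\theta_N^Y;d_\pi)=\lim_{N\to\infty}d_P(\theta_N^X,\theta_N^Y;d_M)=\square(X,Y).$$
\end{theorem}
\begin{proof}
Let $r>\square(X,Y)$, and choose $\gamma$ and $R$ with $\gamma(R)>1-r$ and $\dis R<r$. Sample independent pairs $(x_i,y_i)$ from $\gamma$. With probability tending to $1$, the set $G=\{i:(x_i,y_i)\in R\}$ satisfies~\eqref{close} for $D(x)$ and $D(y)$. It follows that
$$\limsup d_P(\theta_N^X,\theta_N^Y;d_M)\leq\square(X,Y).$$

Conversely, suppose $\liminf d_P(\theta_N^X,\theta_N^Y;d_\pi)<r<1$, and let $0<\delta<1$. Take the samples given by Lemma~\ref{exist}, and construct $\gamma$ and $R$ from them as in Lemma~\ref{key}. Then $\gamma(R)>1-r-\delta$. Also $\dis R\leq r+4\delta$, as each of the four points involved is within $\delta$ of the corresponding sample point. So $\square(X,Y)\leq r+4\delta$. Since $r$ and $\delta$ were arbitrary, and $\square(X,Y)\leq1$ in any case, we get
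$$\square(X,Y)\leq\liminf d_P(\theta_N^X,\theta_N^Y;d_\pi).$$
As $d_\pi\leq d_M$, the two bounds prove the theorem.
\end{proof}

It follows that neither constant in Theorem~\ref{main} can be improved.

\begin{example}
Let $X$ be a single point $z$. Let $Y$ consist of two points at distance $t>0$, with masses $p$ and $1-p$, where $0<p\leq1/2$. The only coupling is the product measure. The set $X\times Y$ has distortion $t$, while its heaviest proper subset has distortion $0$ and mass $1-p$. So $\square(X,Y)=\min(t,p)$.

In a space containing $X$ and $Y$, suppose the closed ball of radius $r$ about $z$ has $\nu$-measure at least $1-r$. Either it contains $Y$, and $r\geq t/2$, or it does not, and $r\geq p$. These bounds are attained by placing $z$ midway between the two points, or at the point of mass $1-p$. So $d_{GHP}(X,Y)=\min(t/2,p)$. Thus the limit in Theorem~\ref{box} is $2d_{GHP}(X,Y)$ if $t\leq p$, and is $d_{GHP}(X,Y)$ if $t\geq2p$.
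\end{example}

Finally, we remark that both theorems hold for complete separable spaces, if $Z$ in the definition of $d_{GHP}$ ranges over such spaces. Each of the finite partitions then needs one exceptional cell, of arbitrary diameter but of measure at most $\delta$. Lemma~\ref{exist} and the construction of $\gamma$ are unchanged. Deleting from $R$ the pairs with a coordinate in an exceptional cell lowers $\gamma(R)$ by at most $2\delta$. So Lemma~\ref{key} holds with $r+3\delta$ in place of $r+2\delta$, and the bound $\square(X,Y)\leq r+4\delta$ still holds, which is all that the proofs require.

\end{document}
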